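\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Or}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
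\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title[Associated Primes of Determinantal Jet Ideals]{Associated Primes of Determinantal Ideals Over Truncated Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ideal generated by the coefficients of the $r\times r$ minors of a generic $m\times n$ matrix over $F[t]/(t^k)$, where $2\le r<m\le n$ and $F$ has characteristic zero. It defines a jet scheme of a classical determinantal variety. We show that the ideal is radical if and only if $k\le 2$. Every partition of $k$ into at most $r$ parts gives an associated prime, and its multiplicity is a multinomial coefficient. This determines the multiplicity of every irreducible component, and it produces embedded primes whenever $r\ge3$ and $k\ge4$. There are no other associated primes on an explicit dense open set, and there are none at all when $m=n=r+1$ or when $k\le2$.
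\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic zero, and fix integers $2\le r<m\le n$ and $k\ge1$. Let $X(t)$ be the $m\times n$ matrix with entries $\sum_{l<k}x^{(l)}_{i,j}t^l$, and put $S=F[x^{(l)}_{i,j}]$. The coefficients of $1,t,\dots,t^{k-1}$ in the $r\times r$ minors of $X(t)$ generate an ideal $\I=\I^{m,n}_{r,k}$ of $S$. The scheme $\Z=\Z^{m,n}_{r,k}=\Spec S/\I$ is the scheme of jets of order $k-1$ of the variety of matrices of rank less than $r$.

Ko\v{s}ir and Sethuraman \cite{KS} proved that $\Z$ has at least $\lfloor k/2\rfloor+1$ irreducible components, and they found all the components when $r=2$ or $k=2$. For the maximal minor of a square matrix they went further and proved that the ideal is prime. After work of Yuen \cite{Y1}, the components were determined in general by Docampo \cite{D}; there are $k+1-\lceil k/r\rceil$ of them. The Hilbert series of the principal component was computed for $r=k=2$ in \cite{GJS}, and in general by Xu and Zuo \cite{XZ}. These results on submaximal minors concern the components with their reduced structure. Much less is known about the ideal $\I$ itself. For $r=k=2$ there is a Groebner basis \cite{KS2}, and the ideal is radical. We show here that this behavior stops at $k=3$, and we describe the scheme structure that appears in its place.

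Let $\mu=(\mu_1\ge\dots\ge\mu_r\ge0)$ be a partition of $k$ into at most $r$ parts. Write $\fP_\mu\subset S$ for the prime ideal of polynomials that vanish on all matrices equivalent, over $F[t]/(t^k)$, to the $m\times n$ matrix
$$\diag(t^{\mu_r},\dots,t^{\mu_2},t^{\mu_1},t^{\mu_1},\dots,t^{\mu_1}).$$
For any partition $\mu$, put
$$c(\mu)=\frac{\mu_1!}{\prod_{i\ge1}(\mu_i-\mu_{i+1})!}.$$
Our main result (Theorem \ref{main}) is that \emph{every $\fP_\mu$ is an associated prime of $\I$, of multiplicity exactly $c(\mu)$}. The minimal primes come from the partitions $(d,\dots,d,e)$, where $k=qd+e$ and $0\le e<d$, so the components have multiplicities $\binom de$. All other partitions give embedded primes. For fixed $r\ge3$ their number is of order $k^{r-1}$, while the number of components is linear in $k$. We also prove that $\I$ is radical for $k=2$ and every $r$. Hence \emph{$\I$ is radical if and only if $k\le2$} (Corollary \ref{radical}).

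It is natural to ask whether the $\fP_\mu$ are the only associated primes. We prove this, for all $m,n,r,k$, on the dense open set of matrices whose $r$ smallest Smith exponents add up to exactly $k$. We prove it everywhere when $m=n=r+1$ (Theorem \ref{square}) and when $k\le2$. In the remaining cases we have not been able to exclude further embedded primes outside that open set.

The proofs reduce the problem to matrices annihilated by a varying polynomial. The slices used for this are of the kind studied by Mirkovi\'c and Vybornov \cite{MV}. The main outside input is Weyman's theorem \cite{W1} on the equations of nilpotent orbits, and the deformations of orbits in Lemma \ref{domain} follow Eisenbud and Saltman \cite{ES} and Pappas and Rapoport \cite{PR}. The new ingredient is a filtration built from a variant of Sylvester's sums for subresultants (see \cite{LP} for the classical sums). We note two related computations. Yuen \cite{Y2} found multinomial multiplicities for jets of monomial hypersurfaces, and Knutson and Zinn-Justin \cite[Lemma 5]{KZ} showed that the scheme of square-zero matrices of odd size has multiplicity two.

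We will use the following notation. For a module $M$ and a prime $\fp$, we write $\Gamma_\fp(M)$ for the submodule of $M_\fp$ of elements killed by a power of $\fp$. Its length is the \emph{multiplicity} of $M$ at $\fp$. This is positive exactly when $\fp$ is associated to $M$, and it is the usual multiplicity when $\fp$ is minimal. If $g$ is a generic monic polynomial in $t$, then $F[g]$ is the polynomial ring in its coefficients, graded so that the roots of $g$ have degree one. A divisibility by a monic polynomial is always understood as the vanishing of the coefficients of the remainder.

\section{The Reduction to Nilpotent Matrices}

The connected group $G=\GL_m(F[t]/(t^k))\times\GL_n(F[t]/(t^k))$ acts on $\Z$. Its orbits on matrices are those of $\diag(t^{\lambda_1},\dots,t^{\lambda_m})$, where $0\le\lambda_1\le\dots\le\lambda_m\le k$. We call the $\lambda_i$ the \emph{exponents} of the orbit. The orbit lies in $\Z$ exactly when $\lambda_1+\dots+\lambda_r\ge k$. Associated primes of $\I$ are $G$-stable, and there are finitely many orbits, so each associated prime is the ideal of an orbit closure.

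We will often use a standard consequence of flatness. Under a smooth morphism, the associated points of the source are the generic points of the fibers over the associated points of the target, and corresponding points have the same multiplicity.

Let $P$ be an $s\times s$ polynomial matrix with monic determinant. A polynomial $\gamma$ annihilates $\coker P$ if and only if $\gamma P^{-1}$ is a polynomial matrix, that is, $\gamma\adj P\equiv0$ modulo $\det P$. Suppose that $\gamma_1,\dots,\gamma_j$ all have this property. Multiply $j$ rows of $P^{-1}$ by them and apply Jacobi's formula for the minors of an inverse. This gives
\begin{equation}\label{jacobi}
\gamma_1\cdots\gamma_j\,\Delta\equiv0\pmod{\det P}
\end{equation}
for every minor $\Delta$ of $P$ of size $s-j$.

Given nonnegative integers $\mu_1,\dots,\mu_s$ with sum $N$, let $\mathbf M_\mu$ be the affine space of $s\times s$ polynomial matrices $P$ such that the entries in row $i$ of $P-\diag(t^{\mu_1},\dots,t^{\mu_s})$ have degree less than $\mu_i$.

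\begin{Lemma}\label{companion}
For $P\in\mathbf M_\mu$ with coefficients in any $F$-algebra, $\coker P$ is free on the elements $t^le_i$ with $l<\mu_i$. Let $A(P)$ be the matrix of $t$ in this basis. Then $\det(t-A(P))=\det P$, and the map
$$\GL_N\times\mathbf M_\mu\to\Mat_N,\qquad(\sigma,P)\mapsto\sigma A(P)\sigma^{-1},$$
is smooth.
\end{Lemma}
\begin{proof}
Column $i$ of $P$ expresses $t^{\mu_i}e_i$ in terms of the given elements, so they span. If $v\ne0$ is a polynomial vector whose $i$-th entry has maximal degree, then the $i$-th entry of $Pv$ has degree at least $\mu_i$. So they are independent. The two determinants are monic and generate the same Fitting ideal, so they are equal. Finally, $\GL_N\times\mathbf M_\mu$ is identified with the set of $(A,v_1,\dots,v_s)$ for which the vectors $A^lv_i$, $l<\mu_i$, form a basis of $F^N$. This set is open in $\Mat_N\times(F^N)^s$, and our map is the projection.
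\end{proof}

Put $L=(m-r)(n-r)$, so that $L\ge1$. Let $\Y$ be the scheme of tuples $(A,\gamma_1,\dots,\gamma_L)$, where $A$ is a $k\times k$ matrix and the $\gamma_i$ are polynomials of degree less than $k$, defined by
$$\det(t-A)=t^k,\qquad\gamma_1(A)=\dots=\gamma_L(A)=0.$$

\begin{Proposition}\label{local}
Let $x\in\Z$ be a matrix whose exponents satisfy $\lambda_1+\dots+\lambda_r=k$. There are smooth morphisms $\Z\leftarrow\widetilde\Z\to\Y$ with the following properties.
\begin{enumerate}
\item The image of $\widetilde\Z$ in $\Z$ meets the orbit of $x$, and its image in $\Y$ contains a point where $A$ has Jordan type $(\lambda_r,\dots,\lambda_1)$.
\item If a point of $\widetilde\Z$ maps to $(A,\gamma_1,\dots,\gamma_L)$, then its image in $\Z$ is equivalent to a block diagonal matrix $P\oplus T$. Here $P$ is $r\times r$ with $\coker P\cong\coker(t-A)$, and the entries of $T$ are the $\gamma_i$.
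\end{enumerate}
\end{Proposition}
\begin{proof}
Put $\mu=(\lambda_r,\dots,\lambda_1)$. We may assume that $x=P_0\oplus T_0$, with $P_0=\diag(t^{\mu_1},\dots,t^{\mu_r})$. Let $\mathbf S$ be the affine space of polynomial matrices
$$\begin{pmatrix}P&Q\\Q'&T\end{pmatrix},\qquad P\in\mathbf M_\mu,$$
where row $i$ of $Q$ and column $i$ of $Q'$ have degree less than $\mu_i$, and $T$ has degree less than $k$. The tangent space to the orbit of $x$ contains all multiples $P_0\beta$ in the two upper blocks and all multiples $\alpha P_0$ in the lower left block. So the action map $G\times\mathbf S\to\Spec S$ is smooth at $(1,x)$. The preimage of $\Z$ is $G\times\Z_{\mathbf S}$, where $\Z_{\mathbf S}$ is the preimage of $\Z$ in $\mathbf S$.

We compute the scheme $\Z_{\mathbf S}$ near $x$. Since $\det P$ is monic of degree $k$, one of the equations is $\det P=t^k$. The minors obtained from $\det P$ by exchanging one column say that $P^{-1}Q$ is polynomial. By Lemma \ref{companion}, this means $Q=0$. The cokernel of the transpose of $P$ is finite and flat of rank $k$ over the base. Near $x$ it therefore also has the basis $t^le_i$, $l<\mu_i$, and the same argument gives $Q'=0$. The minors of $P\oplus T$ that use one entry of $T$ say that every entry of $T$ annihilates $\coker P$. By \eqref{jacobi}, the remaining minors then vanish modulo $t^k$.

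Thus, near $x$, the scheme $\Z_{\mathbf S}$ is the preimage of $\Y$ under $(P,T)\mapsto(A(P),T)$. By Lemma \ref{companion}, we may take for $\widetilde\Z$ a neighborhood of $(1,1,x)$ in $G\times\GL_k\times\Z_{\mathbf S}$.
\end{proof}

\section{A Filtration for Pairs of Polynomials}

If $g(A)=0$, then the characteristic polynomial $f$ of $A$ divides $gf'$, because $gf'/f$ is the trace of $g(t)(t-A)^{-1}$. In this section we study this relation by itself. For $a\ge1$ and $b\ge0$, let $\Lambda(a,b)$ be the graded algebra generated by the coefficients of monic polynomials $g$ and $f$, of degrees $a$ and $b$, subject to $f\mid gf'$.

Write $p_s(f)$ for the $s$-th power sum of the roots of $f$. We have $f'/f=\sum_{s\ge0}p_s(f)t^{-s-1}$, so the relation $f\mid gf'$ says that the $p_s(f)$ satisfy the linear recurrence with characteristic polynomial $g$.

\begin{Lemma}\label{powersums}
\begin{enumerate}
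\item If $f\mid gf'$ over some $F$-algebra, with $f,g$ monic and $\deg g=a$, then the ideal of the coefficients of $f-t^{\deg f}$ is generated by $p_1(f),\dots,p_a(f)$.
\item Let $h_i$ be generic monic polynomials of degrees $d_i$, let $d=\sum d_i$, and let $f=\prod h_i^{w_i}$ with all $w_i>0$. Then $p_1(f),\dots,p_d(f)$ is a regular sequence in the polynomial ring of the $h_i$. The quotient is local, of length $d!/\prod d_i!$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from the recurrence and Newton's identities. For (2), part (1) with $g=\prod h_i$ shows that the only common zero is given by $h_i=t^{d_i}$. So we have a homogeneous system of parameters. The length is the product of its degrees divided by the product of the degrees of the variables.
\end{proof}

Call a closed point of $\Spec\Lambda(a,b)$ \emph{ordinary} if $g$ has distinct roots there. The ordinary points are the pairs $g=\prod(t-x_i)$, $f=\prod(t-x_i)^{n_i}$, with distinct $x_i$ and $n_i\ge0$. We write $(z)_a=(1-z)\cdots(1-z^a)$, and we use square brackets for Gaussian binomial coefficients in $z$.

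\begin{Lemma}\label{free}
The ring $\Lambda(a,b)$ is finite and free over $F[g]$, with Hilbert series $\qbin{a+b-1}{b}/(z)_a$. An element that vanishes at all ordinary points is zero.
\end{Lemma}
\begin{proof}
Write $f=\prod_{i=1}^b(t-y_i)$. The defining relations are $\sum_iy_i^sg(y_i)=0$ for $s\ge0$. By averaging over the symmetric group, they generate the ideal of all symmetric elements of $(g(y_1),\dots,g(y_b))$. So $\Lambda(a,b)$ is the ring of symmetric tensors in the $b$-th tensor power of $F[g][y]/(g(y))$ over $F[g]$. This gives the freeness and the Hilbert series. The tensor power is free over $F[g]$ and \'etale where $g$ has distinct roots, which gives the last assertion.
\end{proof}

Now let $b\ge1$ and write $\Lambda=\Lambda(a,b)$. Let $U_\ell\subset\Lambda$ be the ideal of elements vanishing at all ordinary points where $f$ has more than $\ell$ distinct roots. Then
$$0=U_0\subset U_1\subset\dots\subset U_{\min(a,b)}=\Lambda.$$
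For $1\le\ell\le\min(a,b)$, put $\Lambda^{(\ell)}=F[h_0]\otimes\Lambda(\ell,b-\ell)$, where $\deg h_0=a-\ell$. Denote the generic pair of $\Lambda(\ell,b-\ell)$ by $(g_1,f_1)$. We make $\Lambda^{(\ell)}$ a $\Lambda$-algebra by setting $g=h_0g_1$ and $f=g_1f_1$.

\begin{Lemma}\label{step}
There is a $\Lambda$-linear isomorphism $U_\ell/U_{\ell-1}\cong\Lambda^{(\ell)}$ under which, for every $j\ge1$, the image of $U_\ell[t]\cap(f,g^j)$ contains the ideal $g_1\cdot(f_1,g_1^{j-1})$ of $\Lambda^{(\ell)}[t]$.
\end{Lemma}
\begin{proof}
The ring $\Lambda^{(\ell)}$ is reduced, and its points with $h_0g_1$ squarefree are dense. They map onto the ordinary points where $f$ has exactly $\ell$ distinct roots. So the structure map embeds $U_\ell/U_{\ell-1}$ in $\Lambda^{(\ell)}$. The resultant $\rho=\prod_{h_0(x)=0}f_1(x)$ does not vanish at these points, so it is a nonzerodivisor. It has degree $(a-\ell)(b-\ell)$. We will show that the image of $U_\ell$ is $\rho\Lambda^{(\ell)}$.

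Let $\xi\in\Lambda^{(\ell)}$. Since $f_1=f/g_1$, we can write $\xi$ as a polynomial over $\Lambda$ in the coefficients of $h_0$ and $g_1$; fix such an expression. Let $x_1,\dots,x_a$ be formal roots of $g$. For $I\subset\{1,\dots,a\}$ of size $a-\ell$, let $\xi_I$ be the result of substituting $h_0=\prod_{i\in I}(t-x_i)$ and $g_1=\prod_{i\notin I}(t-x_i)$. For $j\ge0$ define the polynomial $q_j(t,x)$ by Taylor's formula
\begin{equation}\label{taylor}
f(x)=\sum_{s<j}\frac{f^{(s)}(t)}{s!}(x-t)^s+(x-t)^jq_j(t,x),
\end{equation}
and put
$$u_j=g(t)^j\sum_{|I|=a-\ell}\xi_I\,
\frac{\prod_{i\in I}q_j(t,x_i)}{\prod_{i\in I,\ i'\notin I}(x_i-x_{i'})}.$$
The sum is symmetric in the $x_i$ and has at most simple poles along $x_i=x_{i'}$, so it is a symmetric polynomial. Hence $u_j\in g^j\Lambda[t]$.

We evaluate $u_j$ modulo $f$ at an ordinary point. There $f$ divides $g^sf^{(s)}$ for all $s$. Put $x=x_i$ in \eqref{taylor} and multiply by the polynomial $(g/(x_i-t))^j$. We obtain
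\begin{equation}\label{key}
g^j\,q_j(t,x_i)\equiv f(x_i)\Bigl(\frac{g}{x_i-t}\Bigr)^{j}\pmod f.
\end{equation}
So the term of $I$ vanishes modulo $f$ if some $x_i$ with $i\in I$ is a root of $f$. If $f$ has more than $\ell$ distinct roots, this happens for every $I$. If $f$ has exactly $\ell$ distinct roots, one subset $I$ remains. For $i$ in this subset, $x_i-t$ is invertible modulo $f$, and applying \eqref{key} to each $i\in I$ in turn gives
$$u_j\equiv\pm\,\xi\rho\,g^j/h_0^j=\pm\,\xi\rho\,g_1^j\pmod f.$$
The sign depends only on $j$ and $a-\ell$. Thus the remainder of $u_j$ modulo $f$ lies in $U_\ell[t]\cap(f,g^j)$, and its image in $\Lambda^{(\ell)}[t]$ is $\pm\rho$ times the remainder of $\xi g_1^j$.

Taking $j=0$, we see that the image of $U_\ell$ contains $\rho\Lambda^{(\ell)}$. By the Gaussian Vandermonde identity,
$$\frac{1}{(z)_a}\qbin{a+b-1}{b}=\sum_\ell\frac{z^{(a-\ell)(b-\ell)}}{(z)_{a-\ell}(z)_\ell}\qbin{b-1}{b-\ell}.$$
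By Lemma \ref{free}, the left side is the Hilbert series of $\Lambda$, and the terms on the right are those of the $\rho\Lambda^{(\ell)}$. So all the inclusions are equalities. Dividing by $\rho$ gives the isomorphism. Under it, the image of $U_\ell[t]\cap(f,g^j)$ is a $\Lambda[t]$-submodule that contains $f\Lambda^{(\ell)}[t]$ and all the $\xi g_1^j$. It therefore contains $(f,g_1^j)=g_1\cdot(f_1,g_1^{j-1})$.
\end{proof}

We now iterate the lemma. Let $\mu$ be a partition of $b$ with $\mu_1\le a$, and put $\mu_0=a$. Let $h_i$, for $i\ge0$, be generic monic polynomials of degrees $\mu_i-\mu_{i+1}$, and set
$$\Lambda_\mu=F[h_0,h_1,\dots],\qquad g_j=h_jh_{j+1}\cdots.$$
Thus $\Lambda_\mu$ is a polynomial ring in $a$ variables, and $\deg g_j=\mu_j$. It is a finite $\Lambda(a,b)$-algebra by $g=g_0$ and $f=g_1g_2\cdots=\prod h_i^i$.

\begin{Proposition}\label{chain}
The ring $\Lambda=\Lambda(a,b)$ has a chain of ideals $U_\mu$, indexed by these partitions, increasing in the lexicographic order and ending with $\Lambda$, with the following properties. Write $U_\mu^-$ for the preceding ideal, or for zero if $\mu$ is the first partition. Then $U_\mu/U_\mu^-\cong\Lambda_\mu$ as $\Lambda$-modules. For every $j\ge0$, the image of $U_\mu[t]\cap(f,g^j)$ in $\Lambda_\mu[t]$ contains $g_1\cdots g_j\Lambda_\mu[t]$.
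\end{Proposition}
\begin{proof}
We use induction on $b$. If $b=0$, then $\Lambda=F[g]$ and $f=1$, and there is nothing to prove. Otherwise, take the chain in $\Lambda(\ell,b-\ell)$, tensor it with $F[h_0]$, and pull it back to $U_\ell$ by Lemma \ref{step}. Give the ideal coming from $(\mu_2,\mu_3,\dots)$ the index $\mu=(\ell,\mu_2,\mu_3,\dots)$. The last assertion is trivial for $j=0$. For $j\ge1$, by induction, any multiple of $g_2\cdots g_j$ is the image of some $v\in(f_1,g_1^{j-1})$ with coefficients in the corresponding ideal of $\Lambda^{(\ell)}$. By Lemma \ref{step}, $g_1v$ lifts to $U_\ell[t]\cap(f,g^j)$, and any such lift lies in $U_\mu[t]$.
\end{proof}

\section{Equations for Matrices Annihilated by a Polynomial}

Let $A$ be a generic $N\times N$ matrix. Write $D_j$ for the ideal generated by the minors of $t-A$ of size $N-j$; it is the $j$-th Fitting ideal of $\coker(t-A)$. Write $\Or_\nu$ for the nilpotent orbit whose Jordan blocks have sizes $\nu_1\ge\nu_2\ge\cdots$. We need the following theorem, which was conjectured by Tanisaki \cite{T}.

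\begin{Theorem}[Weyman \cite{W1}]\label{weyman}
In characteristic zero, the equations
$$D_j\subset(t^{\nu_{j+1}+\nu_{j+2}+\cdots}),\qquad0\le j<N,$$
generate the prime ideal of $\overline{\Or}_\nu$.
\end{Theorem}

Let $N=a+b$, with $a\ge1$. Let $\R=\R(a,b)$ be the algebra generated by the entries of $A$ and the coefficients of monic polynomials $g$ and $f$, of degrees $a$ and $b$, subject to
$$\det(t-A)=gf,\qquad g(A)=0.$$
Since $gf$ divides $g\cdot(gf)'$, we have $f\mid gf'$. So $\R$ is an algebra over $\Lambda=\Lambda(a,b)$. By \eqref{jacobi},
\begin{equation}\label{gD}
g^{j-1}D_j\subset(f)\qquad(j\ge1).
\end{equation}
For $\mu$ as in Proposition \ref{chain}, let $\R_\mu$ be the quotient of $\Lambda_\mu[A]$ by the equations
$$D_j\subset(g_jg_{j+1}\cdots),\qquad0\le j<N.$$
The equations for $j=0$ and $j=1$ give $\det(t-A)=gf$ and $g(A)=0$. So $\R_\mu$ is a quotient of $\R\otimes_\Lambda\Lambda_\mu$. Write $\hat\mu$ for the partition $(a,\mu_1,\mu_2,\dots)$ of $N$.

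\begin{Lemma}\label{domain}
The ring $\R_\mu$ is free over $\Lambda_\mu$. Its quotient by any subset of the $a$ variables of $\Lambda_\mu$ is a domain, and its quotient by all of them is $F[\overline{\Or}_{\hat\mu}]$.
\end{Lemma}
\begin{proof}
The last assertion is Theorem \ref{weyman}. When $g$ has distinct roots, the equations of $\R_\mu$ hold for all diagonalizable matrices in which each root of $h_i$ is an eigenvalue of multiplicity $i+1$. These multiplicities are the column lengths of $\hat\mu$, so such a conjugacy class has the same dimension as $\Or_{\hat\mu}$. Hence $\dim\R_\mu\ge a+\dim\Or_{\hat\mu}$. It follows that the dimension drops by exactly one each time a variable is set to zero, in any order.

Now let $B$ be a positively graded affine algebra, and let $x$ be homogeneous of positive degree, with $B/xB$ a domain of dimension $\dim B-1$. Choose a minimal prime $\fp$ with $\dim B/\fp=\dim B$. Then $x\notin\fp$, and a comparison of dimensions gives $\fp\subset xB$. So $\fp=x\fp$, and therefore $\fp=0$. Applying this repeatedly shows that all the quotients are domains and that the variables form a regular sequence. Since $\R_\mu$ is graded, it is free over $\Lambda_\mu$.
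\end{proof}

\begin{Theorem}\label{filtration}
The ideals $U_\mu\R$ form a filtration of $\R$, and there are isomorphisms of $\R$-modules $U_\mu\R/U_\mu^-\R\cong\R_\mu$.
\end{Theorem}
\begin{proof}
Put $B=\R\otimes_\Lambda\Lambda_\mu$. Proposition \ref{chain} gives an $\R$-linear surjection $B\to U_\mu\R/U_\mu^-\R$. Let $\mathcal K$ be its kernel, and let $\mathcal K'$ be the kernel of $B\to\R_\mu$.

Let $j\ge1$, $\Delta\in D_j$ and $\xi\in\Lambda_\mu$. Lift $\xi g_1\cdots g_{j-1}$ to an element $u$ of $U_\mu[t]\cap(f,g^{j-1})$. By \eqref{gD}, the remainder of $u\Delta$ modulo $f$ is zero in $\R[t]$. Division by $f$ commutes with $\R$-linear maps on coefficients. So the remainder of $\xi g_1\cdots g_{j-1}\Delta$ modulo $f$, computed in $B[t]$, has coefficients in $\mathcal K$. This remainder is $\xi g_1\cdots g_{j-1}\overline\Delta$, where $\overline\Delta$ is the remainder of $\Delta$ modulo $g_jg_{j+1}\cdots$. Now $\xi$ is arbitrary, and multiplying a polynomial by a monic one does not change the ideal of its coefficients. So $\mathcal K$ contains the ideal of $B$ generated by the coefficients of $\overline\Delta$. The equation for $j=0$ already holds in $B$. Thus $\mathcal K'\subset\mathcal K$.

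Let $K$ be the fraction field of $F[g]$. By Lemma \ref{free}, $\Lambda\otimes_{F[g]}K$ is a finite product of fields, so all modules over it are flat. Our surjection therefore becomes an isomorphism after tensoring with $K$. So $\mathcal K/\mathcal K'$ is an $F[g]$-torsion submodule of $\R_\mu$. It is zero by Lemma \ref{domain}.
\end{proof}

\section{Submaximal Minors: The General Situation}

We now determine the associated primes of $\Y$, and then those of $\Z$ on the open set covered by Proposition \ref{local}. In this section $A$ has size $k$, and $B$ is the quotient of $F[A]$ by the equation $\det(t-A)=t^k$. Let $\fp_\nu\subset B$ be the prime of $\overline{\Or}_\nu$. Let $\ff\subset B[t]$ be the ideal generated by the entries of $\adj(t-A)$. It contains $t^k$. Put $\T=B[t]/\ff$.

A polynomial $\gamma$ satisfies $\gamma(A)=0$ if and only if $\gamma\ff\subset(t^k)$. Identify $\gamma$ with the linear form on $B[t]/(t^k)$ that sends $u$ to the coefficient of $t^{k-1}$ in $\gamma u$. The condition then says that this form vanishes on $\ff$. So the coordinate ring of $\Y$ is
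$$C=\Sym_B(\T^{\oplus L}).$$

Let $H_j$ be the $B$-algebra generated by the coefficients of a monic polynomial $f$ of degree $j$, subject to $\ff\subset(f)$. Thus $H_0=B$ and $H_1=\T$. In $H_j$ we have $t^k=gf$ for a monic $g$, and given this, the condition $\ff\subset(f)$ is equivalent to $g(A)=0$. So $H_j=0$ for $j\ge k$. For $j<k$, the ring $H_j$ is the quotient of $\R(k-j,j)$ by the equation $gf=t^k$.

\begin{Lemma}\label{Hj}
The associated primes of the $B$-module $H_j$ are the $\fp_\nu$ with $\nu_1=k-j$. The multiplicity of $H_j$ at such a prime is $c(\nu)$.
\end{Lemma}
\begin{proof}
Put $a=k-j\ge1$ and $\chi=gf$. By Lemma \ref{powersums}(1), $H_j$ is the quotient of $\R(a,j)$ by $p_1(\chi),\dots,p_a(\chi)$. In $\Lambda_\mu$ we have $\chi=\prod h_i^{i+1}$. By Lemma \ref{powersums}(2), these elements form a regular sequence in $\Lambda_\mu$, and the quotient has length $c(\hat\mu)$. By Lemma \ref{domain}, they form a regular sequence on each factor $\R_\mu$ in Theorem \ref{filtration}. So that filtration induces a filtration of $H_j$ with factors $\R_\mu/(p_1(\chi),\dots,p_a(\chi))$. Each of these has in turn a filtration by $c(\hat\mu)$ copies of $B/\fp_{\hat\mu}$.

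This shows that there are no other associated primes. Now localize at $\fp_\nu$, where $\nu_1=a$. If $\overline{\Or}_{\hat\mu}$ contains $\Or_\nu$, then $\hat\mu$ dominates $\nu$, so $\hat\mu\ge\nu$ in the lexicographic order. Hence the factors that come before $\nu$ in the chain vanish. The factor for $\nu$ becomes a submodule of length $c(\nu)$. The quotient by it is filtered by domains of positive dimension, so it has no nonzero submodule of finite length.
\end{proof}

The next lemma is an instance of the iteration used for multiple point schemes \cite{K}.

\begin{Lemma}\label{tensor}
As $B$-modules, $H_j\otimes_B\T\cong H_j^{\oplus j}\oplus H_{j+1}^{\oplus(j+1)}$. Consequently $C$ is a direct summand of a direct sum of copies of the $H_j$.
\end{Lemma}
\begin{proof}
Write $\ff H_j[t]=f\ff'$ for an ideal $\ff'$ of $H_j[t]$. Multiplication by $f$ gives an exact sequence
$$0\to H_j[t]/\ff'\to H_j\otimes_B\T\to H_j[t]/(f)\to0.$$
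It splits, because the last term is free of rank $j$ over $H_j$. The first term represents pairs $(f,y)$ with $\ff\subset((t-y)f)$. Such a pair is the same as a point of $\Spec H_{j+1}$ together with a root of its polynomial. So the first term is free of rank $j+1$ over $H_{j+1}$.

By induction, each tensor power of $\T$ is a direct sum of copies of the $H_j$. In characteristic zero, a symmetric power is a direct summand of a tensor power.
\end{proof}

The fiber of $\Y$ over a matrix of Jordan type $\nu$ is the linear space on which $t^{\nu_1}$ divides all the $\gamma_i$. Let $\fQ_\nu\subset C$ be the generic point of the fiber over $\fp_\nu$.

\begin{Proposition}\label{Y}
The associated primes of $C$ are the $\fQ_\nu$, where $\nu$ runs over the partitions of $k$. The multiplicity at $\fQ_\nu$ is $c(\nu)$.
\end{Proposition}
\begin{proof}
By Lemmas \ref{Hj} and \ref{tensor}, every associated prime of $C$ lies over some $\fp=\fp_\nu$. Fix $\nu$, localize all $B$-modules at $\fp$, and put $q=k-\nu_1$. Over the residue field $\kappa$ of $\fp$, the ideal $\ff$ becomes $(t^q)$. By Nakayama's lemma, $\ff$ contains a monic polynomial $f_0$ of degree $q$. Therefore $H_j=0$ for $j>q$, and $H_q=B/\fb$, where $\fb$ is generated by the coefficients of the remainders of elements of $\ff$ modulo $f_0$. The module $\T/\fb\T$ is free of rank $q$ over $H_q$, so $C/\fb C$ is a polynomial ring $H_q[y]=H_q[y_1,\dots,y_{qL}]$.

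The map $\Gamma_\fp(M)\to M/\fb M$ is injective for $M=H_q$. It is also injective for $M=H_j$ with $j<q$, since then $\Gamma_\fp(M)=0$ by Lemma \ref{Hj}. By Lemma \ref{tensor}, it is injective for $M=C$. So $\Gamma_\fp(C)$ is a $C$-submodule of $\Gamma_\fp(H_q)[y]$, and the latter has a filtration with $c(\nu)$ factors $\kappa[y]$. Hence $\fQ=\fQ_\nu$ is the only possible associated prime over $\fp$.

To find its multiplicity, it is enough to show that $\fb C_\fQ=0$. For then $C_\fQ=H_q[y]_\fQ$, which has multiplicity $c(\nu)$. Multiplication by $\gamma_1$ defines a map
$$\T\otimes_BC_\fQ\to C_\fQ[t]/(t^k).$$
Modulo $\fQ$, the polynomial $\gamma_1$ is $t^{\nu_1}$ times a unit of the truncated polynomial ring. So the images of $1,t,\dots,t^{q-1}$ are independent modulo $\fQ$, and hence independent over the local ring $C_\fQ$. Thus no nonzero polynomial of degree less than $q$ lies in $\ff C_\fQ[t]$. This says that $\fb C_\fQ=0$.
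\end{proof}

We are now ready to prove our main result.

\begin{Theorem}\label{main}
Let $2\le r<m\le n$ and $k\ge1$.
\begin{enumerate}
\item For every partition $\mu$ of $k$ into at most $r$ parts, $\fP_\mu$ is an associated prime of $\I^{m,n}_{r,k}$, of multiplicity $c(\mu)$.
\item Any other associated prime is the ideal of an orbit closure whose exponents satisfy $\lambda_1+\dots+\lambda_r>k$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Consider morphisms $\Z\leftarrow\widetilde\Z\to\Y$ as in Proposition \ref{local}. By Proposition \ref{Y}, an associated point $\eta$ of $\widetilde\Z$ lies over some $\fQ_\nu$ and has multiplicity $c(\nu)$. Its image in $\Z$ is equivalent to $P\oplus T$, where $P$ has Smith exponents $\nu$ and $T$ is a generic multiple of $t^{\nu_1}$. In particular $\nu$ has at most $r$ parts, and the image of $\eta$ lies in the orbit that defines $\fP_\nu$. This image is an associated point of $\Z$, so it is the generic point of its orbit. Thus it is $\fP_\nu$, and the multiplicity of $\Z$ there is $c(\nu)$.

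Suppose an orbit with $\lambda_1+\dots+\lambda_r=k$ gives an associated prime. Take $x$ in this orbit. The image of $\widetilde\Z$ in $\Z$ is open, so it contains the generic point of the orbit, and an associated point $\eta$ lies above it. This proves (2).

For (1), take $x$ in the orbit that defines $\fP_\mu$. The image of $\widetilde\Z$ in $\Y$ is open and contains a specialization of $\fQ_\mu$. So it contains $\fQ_\mu$, and we may take $\eta$ above that point.
\end{proof}

By Docampo \cite[\S4]{D}, the irreducible components of $\Z$ are indexed by the integers $d$ with $\lceil k/r\rceil\le d\le k$. Write $k=qd+e$ with $0\le e<d$. The $d$-th component is defined by $\fP_\mu$ for $\mu=(d,\dots,d,e)$, where $d$ is repeated $q$ times.

\begin{Corollary}\label{mult}
The scheme $\Z$ has multiplicity $\binom de$ along its $d$-th component. In particular it is generically reduced there if and only if $d$ divides $k$. Every other partition of $k$ into at most $r$ parts gives an embedded prime, and such partitions exist if and only if $r\ge3$ and $k\ge4$.
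\end{Corollary}
\begin{proof}
We have $c(d,\dots,d,e)=d!/((d-e)!\,e!)$. If $r=2$ or $k\le3$, all the partitions in question have this shape. Otherwise $(k-2,1,1)$ does not.
\end{proof}

\begin{Remark}
The number $c(\mu)$ counts the orderings of the column lengths of $\mu$. So the sum of the multiplicities in Theorem \ref{main} is the number of compositions of $k$ with parts at most $r$. When $r=2$, the component $X_s$ of \cite{KS} corresponds to $\mu=(k-s,s)$. Its multiplicity is $\binom{k-s}{s}$, and the multiplicities of all the components add up to a Fibonacci number.
\end{Remark}

\section{The Case of Square Matrices}

When $m=n=r+1$, the filtration of Theorem \ref{filtration} controls the whole scheme, and we can remove the second alternative in Theorem \ref{main}. For $N>k$, let $W\subset\Mat_N$ be the scheme defined by $D_1\subset(t^k)$.

\begin{Proposition}\label{W}
At every associated point of $W$, the ideal $D_1$ vanishes at $t=0$ to order exactly $k$.
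\end{Proposition}
\begin{proof}
On $W$ we have $\det(t-A)=t^kg$ with $g(A)=0$, and these equations imply $D_1\subset(t^k)$. So $F[W]=\R/J$, where $\R=\R(N-k,k)$ and $J$ is generated by the coefficients of $f-t^k$. By Theorem \ref{filtration}, $F[W]$ has a filtration whose factors $M_\mu$ are quotients of $\R_\mu/J\R_\mu$. Here $\mu$ is a partition of $k$.

In $\Lambda_\mu$ we have $f=\prod_{i\ge1}h_i^i$. By Lemmas \ref{powersums} and \ref{domain}, $\R_\mu/J\R_\mu$ has a filtration by copies of the domain obtained from $\R_\mu$ by setting $h_i=t^{\deg h_i}$ for all $i\ge1$. So as an $\R$-module it has a single associated prime $\fq_\mu$.

The equations of this domain bound the order of each $D_j$ at $t=0$ from below. All the bounds are attained by a matrix that has Jordan type $(\mu_1,\mu_1,\mu_2,\mu_3,\dots)$ at the eigenvalue zero, and whose other eigenvalues are simple. Such a matrix satisfies the equations. So at $\fq_\mu$, the orders of $g$, $D_1$ and $D_2$ are $\mu_1$, $k$ and $k-\mu_1$. It remains to prove that $\R_\mu/J\R_\mu\to M_\mu$ is injective, for then all associated primes of $F[W]$ are among the $\fq_\mu$. We can check this after completing at $\fq_\mu$.

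Let $\widehat\R$ be the completion. By Weierstrass preparation, $g$ is a unit of $\widehat\R[[t]]$ times a monic polynomial $g^*$ of degree $\mu_1$. Since $f\equiv t^k$ modulo the maximal ideal, we have $\widehat\R[[t]]/(f)=\widehat\R[t]/(f)$. So $f\mid g^*f'$. By Lemma \ref{powersums}(1), $J\widehat\R$ is generated by $p_1(f),\dots,p_{\mu_1}(f)$.

Suppose that $\R_\nu$ has a point over $\fq_\mu$. At this point $f=t^k$, so $g_1=t^{\nu_1}$. Since $g_1$ divides $g$, we get $\nu_1\le\mu_1$. Since $D_2\subset(f/g_1)$, we get $k-\nu_1\le k-\mu_1$. So $\nu_1=\mu_1$, which is then the number of variables in $F[h_1,h_2,\dots]\subset\Lambda_\nu$. By Lemmas \ref{powersums}(2) and \ref{domain}, our generators of $J\widehat\R$ form a regular sequence on every nonzero factor $\R_\nu\otimes_\R\widehat\R$ of the filtration of $\widehat\R$. So the filtration stays exact modulo $J$, as required.
\end{proof}

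\begin{Theorem}\label{square}
If $m=n=r+1$, the associated primes of $\I^{m,n}_{r,k}$ are exactly the $\fP_\mu$, where $\mu$ runs over the partitions of $k$ into at most $r$ parts.
\end{Theorem}
\begin{proof}
Put $N=mk$. The map $X\mapsto P=t^k\,\mathrm{Id}+X(t)$ identifies $\Spec S$ with $\mathbf M_{(k,\dots,k)}$. The ideal $D_1$ of $A(P)$ is the first Fitting ideal of $\coker P$, so it is generated by the $r\times r$ minors of $P$. By Lemma \ref{companion}, we get a smooth morphism $\GL_N\times\Z\to W$. By Proposition \ref{W}, at an associated point of $\Z$ the $r$ smallest Smith exponents of $P$ at $t=0$ add up to $k$. They are then at most $k$, so they are also the $r$ smallest exponents of $X$. Now apply Theorem \ref{main}.
\end{proof}

\begin{Example}
The ideal $\I^{4,4}_{3,4}$ has exactly four associated primes. Their orbits have exponents
$$(0,0,4,4),\quad(0,1,3,3),\quad(0,2,2,2),\quad(1,1,2,2),$$
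and their multiplicities are $1,3,1,2$. The first three are minimal and the last is embedded.
\end{Example}

\section{The Case of the Tangent Bundle}

To decide when $\I$ is radical, it remains to treat $k=2$. We use the geometric method of Kempf, Lascoux and Weyman. The Cauchy formulas and Bott's theorem are used in the form given in \cite[Chapters 2 and 4]{W2}.

\begin{Theorem}\label{tangent}
The ideal $\I^{m,n}_{r,2}$ is radical.
\end{Theorem}
\begin{proof}
Put $s=r-1$, $E=F^m$ and $E'=F^n$. Write $S=S_0\otimes S_1$, where $S_l\cong\Sym(E\otimes E')$ is generated by the $x^{(l)}_{i,j}$. Let $J_p\subset S$ be the prime ideal generated by the $p\times p$ minors of $X(0)$. Then $J_r\subset\I\subset J_s$.

On the product of the Grassmannians of rank $s$ quotients of $E$ and $E'$, let $Q,Q'$ be the quotient bundles and $R,R'$ the subbundles. Put $\mathcal V=(E\otimes E')/(R\otimes R')$, and let $V$ be the relative spectrum of $\Sym(Q\otimes Q')\otimes\Sym\mathcal V$. This is a smooth variety. It parametrizes matrices of the block form $\left(\begin{smallmatrix}\ast&t\ast\\t\ast&0\end{smallmatrix}\right)$ modulo $t^2$, in bases adapted to the bundles, with an $s\times s$ block in the upper left corner. So $V$ maps to $\Z$. An element of the radical of $\I$ lies in $J_s$ and vanishes on $V$. We will show that every such element lies in $\I$.

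Let $\mathcal M=\bigoplus_\beta S_\beta Q\otimes S_\beta Q'\subset\Sym(Q\otimes Q')$, where $\beta$ runs over the partitions with exactly $s$ nonzero parts. The Koszul complex
$$K_i=\mathcal M\otimes{\textstyle\bigwedge^i}(R\otimes R')\otimes S_1$$
resolves the ideal sheaf $\mathcal M\otimes\Sym\mathcal V$ of $V$, and $H^0(K_0)=J_s/J_r$. We claim that $H^{i-1}(K_i)=0$ for $i\ge2$.

Indeed, $K_i$ is a direct sum of bundles $(S_\beta Q\otimes S_\alpha R)\boxtimes(S_\beta Q'\otimes S_{\alpha'}R')$, where $|\alpha|=i$ and $\alpha'$ is the conjugate partition. By Bott's theorem, the first factor has cohomology in at most one degree. That degree is the number of pairs $(u,v)$ with $\beta_u+s-u<\alpha_v-v$. The numbers $\beta_u+s-u$ are distinct and positive, so each $v$ occurs in at most $\max(\alpha_v-v-1,0)$ pairs. The same holds for the second factor. Let $h$ be the size of the Durfee square of $\alpha$. The total degree is then at most
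$$\sum_{v\le h}\bigl(\max(\alpha_v-v-1,0)+\max(\alpha'_v-v-1,0)\bigr).$$
On the other hand, $i=h+\sum_{v\le h}\bigl((\alpha_v-v)+(\alpha'_v-v)\bigr)$. If $i\ge2$, then $\alpha_1\ge2$ or $\alpha'_1\ge2$, so the degree is at most $i-h-1\le i-2$. This proves the claim.

It follows that the elements of $J_s/J_r$ vanishing on $V$ form the image of
$$H^0(K_1)=\bigoplus_\beta S_{(\beta,1)}E\otimes S_{(\beta,1)}E'\otimes S_1.$$
This $S$-module is generated by the summand $\bigwedge^rE\otimes\bigwedge^rE'$, which belongs to $\beta=(1^s)$. To see this, write $S_\beta Q=\det Q\otimes S_\delta Q$, and likewise for $Q'$. The tensor product of a nonzero section of $(\det Q\otimes R)\boxtimes(\det Q'\otimes R')$ with a nonzero section of $S_\delta Q\boxtimes S_\delta Q'$ is nonzero, and the representation $S_{(\beta,1)}E\otimes S_{(\beta,1)}E'$ is irreducible.

Finally, $\bigwedge^rE\otimes\bigwedge^rE'$ maps into $\bigwedge^sE\otimes\bigwedge^sE'\otimes E\otimes E'\subset H^0(K_0)$, where it occurs exactly once. That copy is spanned by the coefficients of $t$ in the $r\times r$ minors of $X(t)$. So the image of $H^0(K_1)$ lies in $\I/J_r$.
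\end{proof}

\begin{Corollary}\label{radical}
For $2\le r<m\le n$, the ideal $\I^{m,n}_{r,k}$ is radical if and only if $k\le2$. For $k\le2$ its associated primes are exactly the $\fP_\mu$.
\end{Corollary}
\begin{proof}
The case $k=1$ is classical, and the case $k=2$ is Theorem \ref{tangent}. In both cases all the associated primes are minimal, so they are among the $\fP_\mu$. If $k\ge3$, the component with $d=k-1$ has multiplicity $k-1>1$ by Corollary \ref{mult}.
\end{proof}

\begin{Remark}
For $k\ge3$ the ideal fails to be radical in every characteristic. Let $\epsilon^2=0$ and $g=t^{k-1}+\epsilon t^{k-2}$. Then $(t-\epsilon)g=t^k$ and $g^2\equiv0$ modulo $t^k$. So
$$\diag(1,\dots,1,t-\epsilon,g,\dots,g),$$
with $r-2$ ones, is an $F[\epsilon]$-point of $\Z$. It lies in the open set where $\lambda_1+\dots+\lambda_{r-1}\le1$. At the closed points of $\Z$ in this set, we have $\lambda_1+\dots+\lambda_{r+1}\ge2k-1$. So the coefficient of $t^{2k-2}$ in the leading minor of $X(t)$ of size $r+1$ is nilpotent there. At our point it takes the value $\epsilon\ne0$.
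\end{Remark}

\begin{Remark}
We expect that the conclusion of Theorem \ref{square} holds for all $2\le r<m\le n$. By Theorem \ref{main}, what has to be shown is that no orbit with $\lambda_1+\dots+\lambda_r>k$ gives an associated prime. We leave this open when $k\ge3$ and $n\ge r+2$. The multiplicities and the criterion for radicality obtained above do not depend on it.
\end{Remark}

\end{document}
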